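\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\pkey}{\kappa^{\sP}}
\newcommand{\qkey}{\kappa^{\sQ}}
\newcommand{\opi}{\overline{\pi}}
\newcommand{\bpi}{\pi^{(\beta)}}
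\newcommand{\bopi}{\overline{\pi}^{(\beta)}}
\newcommand{\fkG}{\mathfrak{G}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\lex}{\mathrm{lex}}

\begin{document}

\title{Cancellation laws and key expansions for shifted key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg and Scrimshaw proved that their $P$- and $Q$-key polynomials are nonnegative integer combinations of key polynomials. We sharpen this theorem in three ways. First, we show that these combinations obey a nonsymmetric form of Pragacz's $Q$-cancellation law. The law cuts out exactly the space that shifted key polynomials generate under ordinary and isobaric divided differences. We give a basis of this space; in the $P$-case its dimension counts ordered set partitions with blocks of odd size. Second, we find the leading term of every key expansion, and we determine which multisets can precede the first zero in the index of a key term of a $P$-key polynomial. This proves four conjectures of Marberg and Scrimshaw. Third, we extend the positivity theorem from threshold graphs to uniform hypergraphs, where it holds if and only if the hypergraph is shifted.
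\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article refines the positivity theorem for \defn{shifted key polynomials} due to Marberg and Scrimshaw~\cite{MS}. We recall that theorem and then describe what we add to it.

\subsection{Shifted key polynomials}

The \defn{key polynomials} $\kappa_\gamma$, indexed by weak compositions, are the characters of Demazure modules for $\mathsf{GL}_n$. They are obtained by applying isobaric divided differences $\pi_w$ to monomials with weakly decreasing exponents. In~\cite{MS} these monomials are replaced by the products
\begin{equation}\label{F-eq}
F^\sP_\mu:=\prod_{i}\prod_{j=i+1}^{i+\mu_i}(x_i+x_j)
\qquad\text{and}\qquad
F^\sQ_\mu:=\prod_{i}\prod_{j=i}^{i+\mu_i-1}(x_i+x_j),
\end{equation}
where $\mu$ is a strict partition. These products represent certain symplectic and orthogonal orbit closures in the flag variety~\cite{HMP,WY}. The resulting \defn{$P$- and $Q$-key polynomials}
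\[
\pkey_{w,\mu}:=\pi_wF^\sP_\mu\qquad\text{and}\qquad \qkey_{w,\mu}:=\pi_wF^\sQ_\mu
\]
include the Schur $P$- and $Q$-polynomials, and have a crystal interpretation~\cite{MS2}. Their basic property is the following.

\begin{theorem*}[{\cite[Thm.~2.9]{MS}}]
If $\mu$ is strict then $\pkey_{w,\mu}$ and $\qkey_{w,\mu}$ are nonzero $\NN$-linear combinations of key polynomials. Replacing $\pi_w$ by $\opi_w$ gives $\NN$-linear combinations of atom polynomials.
\end{theorem*}

The theorem leaves three questions. Which linear combinations of key polynomials can arise? Which key polynomials occur in them? For which products other than \eqref{F-eq} does the conclusion hold?

\subsection{Cancellation laws}

Pragacz~\cite[Thm.~2.11]{Pragacz} showed that a symmetric polynomial $f$ is a linear combination of Schur $P$-polynomials if and only if $f(t,-t,x_3,x_4,\dots)$ does not depend on $t$. We find the nonsymmetric form of this \defn{$Q$-cancellation law}. In its simplest instance, it says that substituting $x_i=t$ and $x_j=-t$ in a $P$-key polynomial leaves a polynomial of degree at most $i+j-3$ in $t$. The full law (Definition~\ref{W-def}) bounds the degree in $t$ after several pairs of variables are specialized at once. It defines subspaces $W^\sP_N$ and $W^\sQ_N$ of $\QQ[x_1,\dots,x_N]$. Theorem~\ref{main-thm} establishes the following.

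\begin{itemize}
\item $W_N^\sP$ is the smallest space that contains the products $F^\sP_\mu$ in $N$ variables and is closed under the operators $\partial_k$ and $\pi_k$ for $k<N$. The same holds for $W_N^\sQ$ and the products $F_\mu^\sQ$. The operators $\partial_k$ turn these products into involution Schubert polynomials, and the operators $\pi_k$ turn them into shifted key polynomials. The theorem describes what the two kinds of operators generate together.

\item Both spaces have explicit bases, indexed by labeled partial matchings.

\item The dimension of $W^\sP_N$ is the number of ordered set partitions of $\{1,\dots,N\}$ whose blocks all have odd size. The dimensions of $W_N^\sQ$ also have a closed generating function.
\end{itemize}

The filtration in our upper bound is modeled on those used for wheel and slope conditions in shuffle algebras~\cite{FO,Negut}.

\subsection{Key expansions}

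Our answers to the other two questions are as follows.

\begin{itemize}
\item We identify the lexicographically first term in the key expansion of every $P$- and $Q$-key polynomial, with its coefficient (Theorem~\ref{leading-thm}). This proves \cite[Conjs.~2.24 and 2.27]{MS}. The leading term was known for $w=1$ \cite[Prop.~2.52]{MS}.

\item Positive integers $a_1\le\dots\le a_n$ are, in some order, the entries before the first zero of an index $\gamma$ with $\kappa_\gamma$ occurring in a $P$-key polynomial if and only if $a_r\geq r+1$ for all $r$ (Theorem~\ref{segment-thm}). The single inequality $a_1\geq2$ is \cite[Conj.~2.55]{MS}. Necessity comes from the cancellation law.

\item A $Q$-key polynomial $\qkey_\alpha$ lies in the $\QQ$-span of the $P$-key polynomials if and only if $\alpha_1=0$ (Corollary~\ref{QP-cor}). This is a strong form of \cite[Conj.~2.49]{MS}.

\item For a uniform hypergraph $H$, with repeated edges allowed, the product $\prod_{S\in H}\sum_{i\in S}x_i$ is key positive if and only if $H$ is shifted. In that case the whole positivity theorem holds, along with its $K$-theoretic form (Theorem~\ref{range-thm}). For complete hypergraphs these are the Boolean product polynomials, whose Schur positivity was proved with vector bundles in~\cite{BRT}. Our proof of sufficiency adapts that idea and uses a theorem of Brion.
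\end{itemize}

\subsection{Open problems}

The span of the shifted key polynomials themselves, requested in \cite[Problem~2.22]{MS}, is not determined here. The natural guess is that it equals $W_N^\sP$ or $W_N^\sQ$. We disprove this in Proposition~\ref{strict-prop}: neither span is closed under the operators $\partial_k$. Thus $W_N^\sP$ and $W_N^\sQ$ are the best upper bounds for these spans that are stable under both kinds of operators, but further linear constraints exist. We also do not give a rule for every coefficient in the key expansion \cite[Problem~2.50]{MS}.

\subsection{Outline}

Section~\ref{prelim-sect} fixes notation. Section~\ref{cancel-sect} proves the cancellation theorem. Section~\ref{key-sect} treats the terms of the key expansion, and Section~\ref{range-sect} treats hypergraphs.

\section{Preliminaries}\label{prelim-sect}

Write $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Permutations act on polynomials by $wx_i=x_{w(i)}$, and on weak compositions so that $wx^\gamma=x^{w\gamma}$. Let $s_i$ be the transposition of $i$ and $i+1$, and let $w_n$ be the longest element of $S_n$.

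\subsection{Key and Lascoux polynomials}

Set $\partial_if=(f-s_if)/(x_i-x_{i+1})$, and define
\begin{equation}\label{pi-eq}
\pi_i:=\partial_ix_i=1+x_{i+1}\partial_i=s_i+x_i\partial_i
\qquad\text{and}\qquad \opi_i:=\pi_i-1=x_{i+1}\partial_i.
\end{equation}
Composing along a reduced word gives $\partial_w$, $\pi_w$ and $\opi_w$. For a partition $\nu$, the key polynomial $\kappa_{w\nu}:=\pi_wx^\nu$ depends only on $w\nu$. The nonzero polynomials $\opi_wx^\nu$ are the \defn{atom polynomials}. A polynomial is \defn{key positive} if it is an $\NN$-linear combination of key polynomials. We use the following standard facts; see \cite{LS,RS} and \cite[\S2.1]{MS}.

\begin{enumerate}
\item[(K1)] $\pi_i\kappa_\gamma$ equals $\kappa_{s_i\gamma}$ if $\gamma_i>\gamma_{i+1}$, and equals $\kappa_\gamma$ otherwise.
\item[(K2)] $\kappa_\gamma\in x^\gamma+\sum_{\delta>_\lex\gamma}\NN x^\delta$, and the $\kappa_\gamma$ form a $\ZZ$-basis of $\ZZ[x_1,x_2,\dots]$.
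\item[(K3)] $\opi_i\kappa_\gamma$ is a sum of atom polynomials, and these have nonnegative coefficients. Hence $\partial_if$ has nonnegative coefficients whenever $f$ is key positive.
\item[(K4)] If $\gamma_1\le\dots\le\gamma_r$ then the Demazure module of $\kappa_\gamma$ is stable under $\mathsf{GL}_r$. Hence the coefficient in $\kappa_\gamma$ of any monomial in $x_{r+1},x_{r+2},\dots$ is Schur positive in $x_1,\dots,x_r$. If also $\gamma_i=0$ for all $i>r$, then $\kappa_\gamma=s_{(\gamma_r,\dots,\gamma_1)}(x_1,\dots,x_r)$.
\end{enumerate}

For the $K$-theoretic versions, let $x\oplus y:=x+y+\beta xy$, $\bpi_if:=\pi_i((1+\beta x_{i+1})f)$ and $\bopi_i:=\bpi_i-1$. The \defn{Lascoux polynomials} are $L_{w\nu}:=\bpi_wx^\nu$, and the \defn{Lascoux atoms} are the nonzero polynomials $\bopi_wx^\nu$. Each $\bpi_wL_\gamma$ is a Lascoux polynomial, and each $\bopi_wL_\gamma$ is a sum of Lascoux atoms \cite[Lem.~3.1]{MS}.

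\subsection{Shifted analogues}

Let $G^\sP_\mu$ and $G_\mu^\sQ$ be the sets of pairs $(i,j)$ that index the factors in \eqref{F-eq}. We view them as graphs, the second with a loop at each $i\le\ell(\mu)$. A loopless graph is \defn{shifted} if the neighbors of each vertex $k$ form an initial segment of the vertices other than $k$. For strict $\mu$ the graph $G^\sP_\mu$ is shifted, and so is $G_\mu^\sQ$ with its loops removed.

A weak composition $\alpha$ is \defn{symmetric} if it sorts to a self-conjugate partition $\lambda$. The cells of $\lambda$ on or above the diagonal then form $G_\mu^\sQ$ for a strict partition $\mu$, and those above the diagonal form $G^\sP_{\mu'}$ for a strict partition $\mu'$. If $u$ is the shortest permutation with $\alpha=u\lambda$, one writes $\qkey_\alpha:=\qkey_{u,\mu}$ and $\pkey_\alpha:=\pkey_{u,\mu'}$.

\section{Cancellation laws}\label{cancel-sect}

We treat both types together by setting $\epsilon=0$ in type $\sP$ and $\epsilon=1$ in type $\sQ$, and we usually omit the superscripts. The product $F_\mu$ lies in $\QQ[x_1,\dots,x_N]$ when $\mu_1\le N-1+\epsilon$.

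\subsection{Patterns and degree conditions}

\begin{definition}
A \defn{pattern} on $[N]$ is a map $M\colon[N]\to[N]\cup\{\infty\}$ such that $M(M(i))=i$ whenever $M(i)$ is finite. In type $\sP$ we also require $M(i)\neq i$. A point $i$ is \defn{free} if $M(i)=\infty$ and \defn{null} if $M(i)=i$. A pair $(i,j)$ with $i<j=M(i)\le N$ is an \defn{arc}.
\end{definition}

Let $L_M\subseteq\QQ^N$ be the subspace on which $x_i+x_{M(i)}=0$ for all non-free $i$. The variables indexed by $\Op(M):=\{i:i<M(i)\}$ are coordinates on $L_M$. We write $f|_M$ for the restriction of $f$ to $L_M$, as a polynomial in these coordinates. For an arc $(i,j)$ define
\[
d_M(i):=N-2+\epsilon+|\{\text{free points}<i\}|-|\{\text{free points}>j\}|.
\]

\begin{definition}\label{W-def}
Let $W_N$ be the space of $f\in\QQ[x_1,\dots,x_N]$ such that
\begin{enumerate}
\item[(C1)] $\deg_{x_i}f\le N-1+\epsilon$ for all $i\in[N]$, and
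\item[(C2)] $\deg_{x_i}f|_M\le d_M(i)$ for every pattern $M$ and every arc $(i,j)$ of $M$.
\end{enumerate}
\end{definition}

If $(i,j)$ is an arc and all other points are free, then $d_M(i)=i+j-3+\epsilon$. In type $\sP$ with $(i,j)=(1,2)$, this is Pragacz's condition. For $i\in\Op(M)$ let
\[
c_M(i):=|\{l<i:M(l)<M(i)\}|,
\]
where $\infty<\infty$ is false. A \defn{labeling} of $M$ is a family of integers $b=(b_i)_{i\in\Op(M)}$ with $0\le b_i\le c_M(i)$. Let $\ell_N$ be the number of labeled patterns $(M,b)$ on $[N]$.

Let $A_N$ be the smallest subspace of $\QQ[x_1,\dots,x_N]$ that contains $F_\mu$ for all strict $\mu$ with $\mu_1\le N-1+\epsilon$ and is closed under $\partial_k$ and $\pi_k$ for $k\in[N-1]$. Set $A_0=W_0=\QQ$. Every shifted key polynomial lies in $A_N$ for all large $N$.

\begin{theorem}\label{main-thm}
In both types $A_N=W_N$. This space has a basis $\{E_{M,b}\}$ indexed by the labeled patterns on $[N]$, given in Definition~\ref{E-def}. Moreover,
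\[
\sum_{N\geq0}\dim W^\sP_N\,\frac{z^N}{N!}=\frac1{1-\sinh z}
\quad\text{and}\quad
\sum_{N\geq0}\dim W^\sQ_N\,\frac{z^N}{N!}=\frac1{1-\sinh z}\left(\frac{\sqrt2-1+e^z}{\sqrt2+1-e^z}\right)^{1/\sqrt2}.
\]
\end{theorem}

The first series counts ordered set partitions with odd blocks. For $N=0,1,2,\dots$ the dimensions are $1,1,2,7,32,181,1232,\dots$ in type $\sP$ and $1,2,6,25,133,859,\dots$ in type $\sQ$. We prove the theorem by showing that $A_N\subseteq W_N$ and that $\dim W_N\le\ell_N\le\dim A_N$.

\subsection{Stability}

Given $M$, let $M^+$ be a pattern formed by joining null points into arcs until at most one null point remains. Then $L_M\subseteq L_{M^+}$, the two patterns have the same free points, and no difference $x_p-x_q$ with $p\neq q$ vanishes identically on $L_{M^+}$. In particular, (C2) for $M$ follows from (C2) for $M^+$.

\begin{lemma}\label{stable-lem}
The operators $\partial_k$ and $\pi_k$ preserve $W_N$ for each $k\in[N-1]$.
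\end{lemma}

\begin{proof}
Let $f\in W_N$, and let $g$ be $\partial_kf$ or $\opi_kf$. Then $g$ satisfies (C1), and
\begin{equation}\label{g-eq}
(x_k-x_{k+1})\,g=x_{k+1}^e\,(f-s_kf)\qquad\text{for some }e\in\{0,1\}.
\end{equation}
To check (C2), we may assume that $M$ has at most one null point, so that $x_k-x_{k+1}$ is nonzero on $L_M$. Fix an arc $B$ of $M$, with coordinate $t$ and bound $d$. Let $d'$ be the bound for the arc $s_k(B)$ in the pattern $s_kMs_k$. On $L_M$ we have $\deg_tf\le d$ and $\deg_t(s_kf)\le d'$.

Suppose that $k\in B$ and $k+1\notin B$. Then $d'\le d+1$, the factor $x_k-x_{k+1}$ has degree one in $t$, and $x_{k+1}$ does not involve $t$. In all other cases $d'\le d$ and $\deg_tx_{k+1}\le\deg_t(x_k-x_{k+1})$. Either way, \eqref{g-eq} gives $\deg_tg\le d$ on $L_M$.
\end{proof}

Define the \defn{cone operator} $C\colon\QQ[x_1,\dots,x_{N-1}]\to\QQ[x_1,\dots,x_N]$ by
\[
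Cg:=g(x_2,\dots,x_N)\prod_{j=2-\epsilon}^N(x_1+x_j).
\]
Note that $Cg$ vanishes on $L_M$ unless $1$ is free in $M$.

\begin{lemma}\label{cone-lem}
For $N\geq1$ we have $W_{N-1}+CW_{N-1}\subseteq W_N$ and $A_{N-1}+CA_{N-1}\subseteq A_N\subseteq W_N$.
\end{lemma}

\begin{proof}
Let $g\in W_{N-1}$. Both $g$ and $Cg$ satisfy (C1). Let $M$ be a pattern on $[N]$ with an arc $(i,j)$.

If $1$ is free, then deleting it lowers the bound for this arc by two. The product in the definition of $C$ has degree two in $x_i$ on $L_M$. Hence $Cg\in W_N$.

Next form $M'$ by deleting $N$ and, if $N$ lies in an arc, freeing its partner. Then $g|_M=g|_{M'}$. If $j=N$ then $d_M(i)\geq N-2+\epsilon\geq\deg_{x_i}g$. If $j<N$ then $d_{M'}(i)\le d_M(i)$, because $N$ drops by one while the difference of the two counts of free points rises by at most one. Hence $g\in W_N$.

The generators of $A_N$ are the generators of $A_{N-1}$ together with their images under $C$. Also $C\partial_k=\partial_{k+1}C$ and $C\pi_k=\pi_{k+1}C$ for $k\le N-2$. This gives $A_{N-1}+CA_{N-1}\subseteq A_N$. Induction and Lemma~\ref{stable-lem} give $A_N\subseteq W_N$.
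\end{proof}

\subsection{An upper bound}

Order the patterns on $[N]$ lexicographically by $(M(1),\dots,M(N))$. Define
\[
D(M):=\{(i,l)\in[N]^2: i+1-\epsilon\le l<M(i)\text{ and }i<M(l)\}
\quad\text{and}\quad
\Delta_M:=\prod_{(i,l)\in D(M)}(x_i+x_l).
\]
If $(i,l)\in D(M)$ then $i\in\Op(M)$ and $l\neq M(i)$. Therefore $\Delta_M|_M\neq0$.

\begin{lemma}\label{newton-lem}
If $f\in\QQ[x_1,\dots,x_N]$ vanishes on $L_{M'}$ for all $M'<M$, then $\Delta_M|_M$ divides $f|_M$.
\end{lemma}

\begin{proof}
Dividing successively by $x_1+x_j$ for $j=2-\epsilon,\dots,N$, we can write
\[
f=\sum_{j\in\{2-\epsilon,\dots,N,\infty\}}f_j\prod_{\substack{2-\epsilon\le l\le N\\ l<j}}(x_1+x_l),
\]
where $f_j$ does not involve $x_j$. Repeat this for each $f_j$ in the variables other than $x_1$ and $x_j$, treating $x_1$ as a scalar, and continue. The product displayed for $j=M(1)$ accounts for the pairs in $D(M)$ that contain $1$, and no pair in $D(M)$ contains $M(1)$. We obtain an expansion
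\[
f=\sum_M\Delta_Mg_M\qquad\text{with }g_M\in\QQ[x_i:i\in\Op(M)].
\]

We claim that $\Delta_{M''}|_{M'}=0$ whenever $M'<M''$. Let $i$ be the first point where the two patterns differ, so that $j:=M'(i)<M''(i)$. The patterns agree on all points below $i$, and hence on their partners. This forces $j\geq i$ and $M''(j)>i$. Thus $(i,j)\in D(M'')$, and $x_i+x_j$ vanishes on $L_{M'}$.

By the claim and induction along the order, the hypothesis gives $g_{M'}=0$ for all $M'<M$. Then $f|_M=\Delta_M|_M\cdot g_M$.
\end{proof}

\begin{proposition}\label{upper-prop}
We have $\dim W_N\le\ell_N$.
\end{proposition}

\begin{proof}
Suppose $f\in W_N$ vanishes on $L_{M'}$ for all $M'<M$, and write $f|_M=\Delta_M|_M\cdot g$. We show that $\deg_{x_i}g\le c_M(i)$ for each $i\in\Op(M)$. This suffices: it bounds the successive quotients of a filtration of $W_N$, and the filtration ends in zero because the last pattern has $L_M=\QQ^N$.

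Let $j=M(i)$. The degree of $\Delta_M|_M$ in $x_i$ is the number of pairs in $D(M)$ that contain $i$ or $j$. A point $l\neq i$ is paired with $i$ exactly when $l<j$ and $M(l)>i$. The map $M$ sends $\{l<j:M(l)<i\}$ bijectively to the set counted by $c_M(i)$. A point $l$ is paired with a finite $j$ exactly when $l<i$ and $M(l)>j$. Therefore
\[
\deg_{x_i}\Delta_M|_M=\epsilon+\min\{j,N+1\}-2-c_M(i)+|\{l<i:M(l)>j\}|.
\]
If $i$ is free, this equals $N-1+\epsilon-c_M(i)$, and the claim follows from (C1). If $j$ is finite, form $M_0$ from $M$ by freeing every point $l$ with $\max\{l,M(l)\}>j$. Then $L_M\subseteq L_{M_0}$, so
\[
\deg_{x_i}f|_M\le d_{M_0}(i)=\epsilon+j-2+|\{l<i:M(l)>j\}|,
\]
and the claim follows again.
\end{proof}

\subsection{A basis}

To a pattern $M$ on $[N]$ with $N\geq1$ we attach a pattern $M^-$ on $[N-1]$. If $M$ has a free point, delete the smallest free point $a$ and renumber. In this case $c_M(a)=a-1$. If $M$ has no free point, delete $N$ and, if $N$ lies in an arc, free its partner. In both cases the numbers $c_M(i)$ at the surviving points do not change. A labeling $b$ of $M$ therefore restricts to a labeling $b^-$ of $M^-$.

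\begin{definition}\label{E-def}
Set $E_{M,b}:=1$ when $N=0$. For $N\geq1$ let
\[
E_{M,b}:=\begin{cases}
\partial_{a-1}\cdots\partial_{b_a+1}\,\opi_{b_a}\cdots\opi_1\,CE_{M^-,b^-}&\text{if $a$ is the smallest free point of $M$},\\
E_{M^-,b^-}&\text{if $M$ has no free point}.
\end{cases}
\]
\end{definition}

These polynomials lie in $A_N$ by Lemma~\ref{cone-lem}.

\begin{example}
Take $N=3$ in type $\sP$. The pattern with no arc gives $(x_1+x_2)(x_1+x_3)(x_2+x_3)$. The arc $(2,3)$ gives $(x_1+x_2)(x_1+x_3)$. The arc $(1,3)$ has two labelings, which give $x_1+x_2$ and $x_2(x_1+x_2)$. The arc $(1,2)$ has three, which give $1$, $x_1+x_2+x_3$ and $x_3(x_1+x_2+x_3)$.
\end{example}

We use a second total order $\prec$ on patterns. Patterns with fewer free points come first. Among patterns with the same positive number of free points, those whose smallest free point is larger come first. Remaining ties are broken by comparing the patterns $M^-$ recursively.

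\begin{proposition}\label{lower-prop}
We have $E_{M,b}|_{M'}=0$ for all $M'\prec M$. Moreover $E_{M,b}|_M=\Theta_M\prod_{i}x_i^{b_i}$ for a nonzero rational function $\Theta_M$ on $L_M$ that does not depend on $b$. Hence the $E_{M,b}$ are linearly independent.
\end{proposition}

\begin{proof}
We induct on $N$. Write $E=E_{M,b}$ and $g=E_{M^-,b^-}$, and let $M'\preceq M$. If $M$ has no free point then neither does $M'$. In that case $E|_{M'}=g|_{(M')^-}$, and the result follows by induction.

Now let $a$ be the smallest free point of $M$. Expanding the operators in Definition~\ref{E-def} gives
\begin{equation}\label{expand-eq}
E=\sum_vr_v\cdot v(Cg).
\end{equation}
Here $v$ runs over the subwords of $s_{a-1}\cdots s_1$, and the denominator of $r_v$ is a product of differences $x_p-x_q$. Every proper subword has $v(1)<a$. The term of the full word is
\begin{equation}\label{top-eq}
\frac{x_a^{b_a}\,(2x_a)^\epsilon\prod_{l\neq a}(x_a+x_l)}{\prod_{l<a}(x_a-x_l)}\;g(x_1,\dots,x_{a-1},x_{a+1},\dots,x_N).
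\end{equation}

We may restrict \eqref{expand-eq} term by term to $L:=L_{(M')^+}$, since no denominator vanishes identically there. The polynomial $v(Cg)$ vanishes on $L$ unless $v(1)$ is free in $M'$. When $v(1)$ is free, its restriction is a multiple of the restriction of $g$ to a pattern with one free point fewer than $M'$. If $M'$ has fewer free points than $M$, then every term vanishes by induction. So $E$ vanishes on $L\supseteq L_{M'}$.

Otherwise $M'$ has no free point below $a$, and $E$ agrees with \eqref{top-eq} on $L$. If $a$ is not free in $M'$, this is zero. If $a$ is free in $M'$, then all linear factors in \eqref{top-eq} are nonzero on $L_{M'}$, and the last factor restricts to $g|_{(M')^-}$. Both assertions now follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Lemma~\ref{cone-lem} and Propositions~\ref{upper-prop} and~\ref{lower-prop} show that $A_N=W_N$, with basis $\{E_{M,b}\}$. It remains to compute $\ell_N$.

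Let $I_m$ count the labeled patterns on $[m]$ with no free point. The point $m$ is either null or lies in an arc $(i,m)$, which has $i$ possible labels. Removing that null point or arc does not change the other numbers $c_M$. Thus
\[
I_0=1,\qquad I_1=\epsilon,\qquad I_m=\epsilon I_{m-1}+\tbinom m2I_{m-2}\quad(m\geq2).
\]
Free points do not affect the labels of arcs. A free point preceded by $s$ non-free points has $s+1$ possible labels. So there are $h_{N-m}(1,2,\dots,m+1)=S(N+1,m+1)$ ways to insert $N-m$ labeled free points, where $h$ is a complete symmetric polynomial and $S$ is a Stirling number of the second kind. With $I(y):=\sum_mI_my^m/m!$, we get
\[
\sum_N\ell_N\frac{z^N}{N!}=\sum_mI_m\,\frac{e^z(e^z-1)^m}{m!}=e^zI(e^z-1).
\]
The recurrence says that $J(y):=(1-y^2/2)I(y)$ satisfies $J(0)=1$ and $J'=\epsilon I$. Hence $J(y)=\bigl((\sqrt2+y)/(\sqrt2-y)\bigr)^{\epsilon/\sqrt2}$. Finally, $e^z/(1-(e^z-1)^2/2)=1/(1-\sinh z)$.
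\end{proof}

\subsection{Comparison with the spans}

\begin{corollary}\label{PinQ-cor}
We have $W_N^\sP\subseteq W_N^\sQ$.
\end{corollary}

\begin{proof}
It is enough to check (C2) in type $\sQ$ for patterns with at most one null point. Freeing the null point, if there is one, gives a pattern of type $\sP$. Its bounds in type $\sP$ are at most the original bounds in type $\sQ$.
\end{proof}

\begin{proposition}\label{strict-prop}
The polynomial $\partial_1\opi_2F^\sP_{(5,3)}\in W_6^\sP$ is not a $\QQ$-linear combination of $P$-key polynomials. The polynomial $F^\sP_{(3,2)}\in W_4^\sQ$ is not a $\QQ$-linear combination of $Q$-key polynomials.
\end{proposition}

The fact that $F^\sP_{(3,2)}$ lies outside the span of the $Q$-key polynomials appears in \cite[Ex.~2.21]{MS}.

\begin{proof}
Let $U(n,d)$ be the space of polynomials $f$ such that, for all $i<j\le n$, substituting $x_i=t$ and $x_j=-t$ in $f(x_1,\dots,x_n,0,0,\dots)$ gives degree at most $d$ in $t$. This space is stable under every $\pi_k$. For $k<n$ this is the degree count in Lemma~\ref{stable-lem} with $d'=d$. For $k\geq n$ it holds because $\pi_kf-f$ is divisible by $x_{k+1}$.

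The substitution kills $F_\mu$ if $(i,j)\in G_\mu$. Otherwise it leaves degree at most $\deg_{x_i}F_\mu+\deg_{x_j}F_\mu$. The table lists these degrees for all strict partitions of $7$ in type $\sP$ with $n=6$, and of $5$ in type $\sQ$ with $n=4$. The last column is the largest sum over the pairs $i<j\le n$ that are not in $G_\mu$.
\[
\begin{array}{l|l|c}
\multicolumn{3}{c}{\text{type }\sP}\\ \hline
(7)&7,1,1,1,1,1&2\\
(6,1)&6,2,2,1,1,1&3\\
(5,2)&5,3,2,2,1,1&4\\
(4,3)&4,4,2,2,2,0&4\\
(4,2,1)&4,3,3,3,1,0&4
\end{array}
\qquad\qquad
\begin{array}{l|l|c}
\multicolumn{3}{c}{\text{type }\sQ}\\ \hline
(5)&5,1,1,1&2\\
(4,1)&4,2,1,1&3\\
(3,2)&3,3,2,0&3
\end{array}
\]
So all $P$-key polynomials of degree $7$ lie in $U(6,4)$, and all $Q$-key polynomials of degree $5$ lie in $U(4,3)$. On the other hand,
\[
\partial_1\opi_2F^\sP_{(5,3)}=x_3\prod_{1\le i<j\le3}(x_i+x_j)\cdot\partial_1\bigl[(x_1+x_4)(x_1+x_5)(x_1+x_6)(x_2+x_3+x_4+x_5)\bigr].
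\]
The last factor has degree one in each of $x_3$ and $x_6$, and its coefficient of $x_3x_6$ is $x_1+x_2+x_4+x_5$. Setting $x_3=t$ and $x_6=-t$ therefore gives degree $5$. Setting $x_3=t$ and $x_4=-t$ in $F^\sP_{(3,2)}$ gives $(x_1+x_2)(x_1^2-t^2)(x_2^2-t^2)$, which has degree $4$.
\end{proof}

\section{Key expansions}\label{key-sect}

\subsection{Leading terms}

For a loopless graph $G$ let $F_G^{(\beta)}:=\prod_{\{i,j\}\in G}(x_i\oplus x_j)$. The \defn{leading monomial} of a polynomial is the one with the lexicographically smallest exponent.

\begin{lemma}\label{leading-lem}
Let $G$ be a shifted graph on $[N]$, let $\nu\in\NN^N$ be a partition, and let $w\in S_N$. Then $\bpi_w\bigl(x^\nu F_G^{(\beta)}\bigr)$ has leading monomial $x^{w\nu}\prod_{\{i,j\}\in G}x_{\max\{w(i),w(j)\}}$, with coefficient $1$.
\end{lemma}

\begin{proof}
We induct on $N$. Put $k=w^{-1}(1)$ and $v=s_1\cdots s_{k-1}$. Then $w=w'v$ with $w'(1)=1$ and $\ell(w)=\ell(w')+\ell(v)$. For any polynomial $f$, setting $x_i=0$ in $\bpi_if$ gives $s_i(f|_{x_{i+1}=0})$. Hence $(\bpi_vf)|_{x_1=0}=v(f|_{x_k=0})$.

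The monomial $(x_1\cdots x_k)^{\nu_k}$ divides $x^\nu$ and commutes with $\bpi_v$. Also $x_1$ commutes with $\bpi_{w'}$. Therefore, modulo $x_1^{\nu_k+1}$,
\begin{equation}\label{lowest-eq}
\bpi_w\bigl(x^\nu F_G^{(\beta)}\bigr)\equiv x_1^{\nu_k}\;\bpi_{w'}\,v\Bigl(\prod_{i\neq k}x_i^{\nu_i}\prod_{\{j,k\}\in G}x_j\cdot F^{(\beta)}_{G-k}\Bigr).
\end{equation}
The graph $G-k$ is shifted, and the neighbors of $k$ form an initial segment of its vertices. So the argument of $\bpi_{w'}$ has the form in the lemma, in the variables $x_2,\dots,x_N$. Each edge $\{j,k\}$ has $\max\{w(j),w(k)\}=w(j)$, and the result follows by induction.
\end{proof}

Taking $G$ empty and $\beta=0$ in \eqref{lowest-eq} gives
\begin{equation}\label{restrict-eq}
\kappa_\gamma(0,x_1,x_2,\dots)=\begin{cases}\kappa_{(\gamma_2,\gamma_3,\dots)}&\text{if }\gamma_1=0,\\0&\text{if }\gamma_1>0.\end{cases}
\end{equation}

\begin{theorem}\label{leading-thm}
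Let $\mu$ be strict and let $w$ be a permutation. Let $(f,G)$ be either $(\pkey_{w,\mu},G^\sP_\mu)$ or $(2^{-\ell(\mu)}\qkey_{w,\mu},G^\sQ_\mu)$. Define $\rho$ and $\sigma$ by
\[
x^\rho=\prod_{(i,j)\in G}x_{\max\{w(i),w(j)\}}\qquad\text{and}\qquad x^\sigma=\prod_{(i,j)\in G}x_{\min\{w(i),w(j)\}}.
\]
Then $f\in\kappa_\rho+\sum_{\delta>_\lex\rho}\NN\kappa_\delta$, and $x^\sigma$ has positive coefficient in $f$.
\end{theorem}

\begin{proof}
We have $f=\pi_wf_0$, where $f_0=x^\nu F_{G'}^{(0)}$ and $G'$ is $G$ without its loops. Here $\nu=0$ in type $\sP$ and $\nu=(1^{\ell(\mu)})$ in type $\sQ$. The polynomials $f_0$ and $f$ have integer coefficients, so they are key positive by \cite[Thm.~2.9]{MS} and (K2). The first claim now follows from Lemma~\ref{leading-lem} and (K2).

For key positive $g$, the difference $\pi_ig-s_ig=x_i\partial_ig$ has nonnegative coefficients by (K3). Applying this along a reduced word for $w$ shows that $f-wf_0$ has nonnegative coefficients. The product $wf_0$ contains $x^\sigma$.
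\end{proof}

When $f$ is indexed by a symmetric weak composition, $\rho$ and $\sigma$ are the sub-diagonal row and column counts of \cite[\S2.3]{MS}, taken strictly in type $\sP$. So Theorem~\ref{leading-thm} proves \cite[Conjs.~2.24 and 2.27]{MS}.

\subsection{Initial segments}

The \defn{initial segment} of a weak composition is the multiset of entries that precede its first zero.

\begin{theorem}\label{segment-thm}
Let $a_1\le\dots\le a_n$ be positive integers. The following are equivalent:
\begin{enumerate}
\item[(a)] Some $P$-key polynomial has a key term $\kappa_\gamma$ whose index has initial segment $\{a_1,\dots,a_n\}$.
\item[(b)] Some $P$-key polynomial has the key term $\kappa_{(a_1,\dots,a_n)}$.
\item[(c)] We have $a_r\geq r+1$ for all $r\in[n]$.
\end{enumerate}
\end{theorem}

For example, $\kappa_{23}$ occurs in $F^\sP_{(3,2)}$, but no index beginning with $2,2$ ever occurs. The proof uses the following way to extract coefficients.

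\begin{lemma}\label{extract-lem}
Suppose $f=\sum_\delta c_\delta\kappa_\delta$ is symmetric in $x_1,\dots,x_r$, and let $h=\partial_1\partial_2\cdots\partial_rf$. Then $c_\delta=0$ unless $\delta_1\le\dots\le\delta_r$, the polynomial $h$ is symmetric in $x_1,\dots,x_{r+1}$, and
\begin{equation}\label{extract-eq}
x_1\cdots x_r\,h(0,x_1,x_2,\dots)=\sum_{\delta_1>0,\ \delta_{r+1}=0}c_\delta\,\kappa_{(\delta_1,\dots,\delta_r,\delta_{r+2},\dots)}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from (K1), since $\pi_if=f$ for $i<r$. The second holds because $f$ is in the image of $\partial_{w_r}$ and $\partial_1\cdots\partial_r\partial_{w_r}=\partial_{w_{r+1}}$.

Expand $\opi_1\pi_2\cdots\pi_rf$ using $\pi_i=1+\opi_i$. A term that omits some $\opi_i$ is zero: for the least such $i$, the factor $\opi_{i-1}$ commutes with all factors to its right and kills $f$. Therefore
\[
\opi_1\pi_2\cdots\pi_rf=\opi_1\opi_2\cdots\opi_rf=x_2\cdots x_{r+1}h.
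\]
Now let $\delta_1\le\dots\le\delta_r$. By (K1), $\opi_1\pi_2\cdots\pi_r\kappa_\delta$ is zero unless $\delta_{r+1}<\delta_1$. In that case it is $\kappa_{s_1\eta}-\kappa_\eta$ for $\eta=(\delta_1,\delta_{r+1},\delta_2,\dots,\delta_r,\delta_{r+2},\dots)$. Setting $x_1=0$ and using \eqref{restrict-eq} gives \eqref{extract-eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{segment-thm}]
Clearly (b) implies (a). Let $\theta_r:=(r+1,r,\dots,2)$. We use the identity $K_r:=\prod_{i<j\le r}(x_i+x_j)=s_{(r-1,\dots,1,0)}(x_1,\dots,x_r)$, which gives
\begin{equation}\label{theta-eq}
x_1\cdots x_r\,K_{r+1}(0,x_1,\dots,x_r)=s_{\theta_r}(x_1,\dots,x_r).
\end{equation}

Assume (a), and fix $r\in[n]$. The operators $\pi_i$ send $P$-key polynomials to $P$-key polynomials and act on their key terms by (K1). We use them to sort the initial segment of $\gamma$, to move the first zero to position $r+1$, and then to symmetrize in the first $r$ variables. This yields a $P$-key polynomial $f$, symmetric in $x_1,\dots,x_r$, with a key term indexed by $(a_1,\dots,a_r,0,\dots)$.

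Define $h$ as in Lemma~\ref{extract-lem}. Then $h=\partial_1h'$ with $h'\in W_N^\sP$ for some $N$, by Theorem~\ref{main-thm}. Since $h'(t,-t,x_3,\dots)$ does not depend on $t$, the polynomial $h$ vanishes when $x_2=-x_1$. By symmetry, $K_{r+1}$ divides $h$. By \eqref{theta-eq}, the left side of \eqref{extract-eq} is then $s_{\theta_r}(x_1,\dots,x_r)$ times a polynomial symmetric in $x_1,\dots,x_r$.

Expand both sides of \eqref{extract-eq} in Schur polynomials $s_\nu(x_1,\dots,x_r)$, with coefficients in the remaining variables. On the left, only partitions $\nu\supseteq\theta_r$ appear, by the Littlewood--Richardson rule. On the right, all $c_\delta\geq0$, so there is no cancellation by (K4). By (K2), the key polynomial indexed by $(a_1,\dots,a_r,\dots)$ contributes $\nu=(a_r,\dots,a_1)$. Hence $a_r\geq r+1$, which proves (c).

Assume (c), and let $\nu=(a_n,\dots,a_1)\supseteq\theta_n$. Choose a partition $\xi$ such that $s_\nu$ occurs in $s_{\theta_n}s_\xi$. Then $\xi$ has at most $n$ parts and $\mu:=\theta_n+\xi$ is strict. Let $f=\pkey_{w_n,\mu}$, and apply Lemma~\ref{extract-lem} with $r=n$. After setting $x_i=0$ for all $i>n+1$, we have
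\[
F_\mu^\sP=K_{n+1}\,x^{\xi+(1^n)},\qquad f=K_{n+1}\,s_{\xi+(1^n)}(x_1,\dots,x_n),\qquad h=K_{n+1}\,s_\xi(x_1,\dots,x_{n+1}).
\]
So setting $x_i=0$ for $i>n$ turns the left side of \eqref{extract-eq} into $s_{\theta_n}s_\xi$ in $n$ variables. On the right it kills each term whose index has more than $n$ nonzero entries, since every monomial in such a term involves more than $n$ variables. What remains is $\sum_\delta c_\delta\,s_{(\delta_n,\dots,\delta_1)}$, summed over $\delta=(\delta_1,\dots,\delta_n)$ with $0<\delta_1\le\dots\le\delta_n$. Thus the coefficient of $\kappa_{(a_1,\dots,a_n)}$ in $f$ is the Littlewood--Richardson coefficient of $s_\nu$ in $s_{\theta_n}s_\xi$, which is positive.
\end{proof}

\begin{corollary}\label{QP-cor}
Let $\alpha$ be a symmetric weak composition. Then $\qkey_\alpha$ is a $\QQ$-linear combination of $P$-key polynomials if and only if $\alpha_1=0$.
\end{corollary}

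\begin{proof}
If $\alpha_1=0$ then $\qkey_\alpha$ is a multiple of a $P$-key polynomial by \cite[Thm.~2.48]{MS}. Suppose $\alpha_1>0$, and write $\qkey_\alpha=\pi_uF_\mu^\sQ$. Then $k:=u^{-1}(1)\le\mu_1$. By Theorem~\ref{leading-thm}, $F_\mu^\sQ$ has a key term $\kappa_\rho$ with $\rho_1=1$ and $\rho_j\geq1$ for all $j\le\mu_1$.

Factor $\pi_u=\pi_{u'}\pi_1\cdots\pi_{k-1}$ with $u'(1)=1$. By (K1), $\pi_u\kappa_\rho=\kappa_\gamma$ with $\gamma_1=\min\{\rho_1,\dots,\rho_k\}=1$. This term occurs in $\qkey_\alpha$, and by Theorem~\ref{segment-thm} it occurs in no $P$-key polynomial.
\end{proof}

\section{The range of positivity}\label{range-sect}

A \defn{$k$-uniform hypergraph} $H$ is a finite multiset of $k$-element sets of positive integers. Write $m(S)$ for the multiplicity of $S$ in $H$. Following the terminology for set families (see \cite{KR}), call $H$ \defn{shifted} if $m(T\cup\{i\})\geq m(T\cup\{i+1\})$ for all $i$ and all $(k-1)$-element sets $T$ that avoid $i$ and $i+1$. The same definition applies when the members of $H$ are $k$-element multisets, with $T$ now any multiset of size $k-1$. Let
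\[
F_H^{(\beta)}:=\prod_{S\in H}\ \bigoplus_{i\in S}x_i.
\]

We need three facts about the \defn{Grothendieck polynomials} $\fkG_w$.
\begin{enumerate}
\item[(G1)] They form a $\ZZ[\beta]$-basis of $\ZZ[\beta][x_1,x_2,\dots]$ \cite[Prop.~3.5]{MS}. Each $\fkG_w$ is homogeneous of degree $\ell(w)$ when $\deg\beta=-1$, and is an $\NN[\beta]$-linear combination of Lascoux polynomials~\cite{SY}.
\item[(G2)] Let $V_1\subset\dots\subset V_n$ be the tautological bundles on the variety $\mathsf{Fl}_n$ of complete flags in $\CC^n$. Put $x_i=1-[V_i/V_{i-1}]$ and $\beta=-1$. Then the $\fkG_w$ with $w\in S_n$ give the basis of $K(\mathsf{Fl}_n)$ formed by the structure sheaves of Schubert varieties.
\item[(G3)] If $Y\subseteq\mathsf{Fl}_n$ is a subvariety with rational singularities, then the coefficient of $\fkG_w$ in $[\mathcal O_Y]$ is zero or has sign $(-1)^{\ell(w)-\operatorname{codim}Y}$ \cite[Thm.~1]{Brion}.
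\end{enumerate}

\begin{theorem}\label{range-thm}
For a $k$-uniform hypergraph $H$, the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is shifted.
\item[(b)] $F_H^{(\beta)}$ is an $\NN[\beta]$-linear combination of Grothendieck polynomials.
\item[(c)] For every $w$, the polynomial $\bpi_wF_H^{(\beta)}$ is a nonzero $\NN[\beta]$-linear combination of Lascoux polynomials, and $\bopi_wF_H^{(\beta)}$ is an $\NN[\beta]$-linear combination of Lascoux atoms.
\item[(d)] $F_H^{(0)}=\prod_{S\in H}\sum_{i\in S}x_i$ is key positive.
\end{enumerate}
If the members of $H$ are multisets, then (a) still implies (b), (c) and (d).
\end{theorem}

\begin{proof}
Assume (a). By (G1) we can write $F_H^{(\beta)}=\sum_wb_w\beta^{\ell(w)-|H|}\fkG_w$ with $b_w\in\ZZ$. Choose $n$ so that $S_n$ contains every $w$ in this sum and every member of $H$ has entries in $[n]$.

For each $p\geq1$, the standard basis vectors indexed by $\{S:m(S)\geq p\}$ span a subspace of $\bigwedge^k\CC^n$, or of $\operatorname{Sym}^k\CC^n$ in the case of multisets. Since $H$ is shifted, this subspace is stable under upper triangular matrices. It therefore defines a subbundle of a trivial bundle on $\mathsf{Fl}_n$. Let $\mathcal U$ be the direct sum of these subbundles over all $p$. Then $\mathcal U^*$ is globally generated, and $\mathcal U$ is filtered by the line bundles $\bigotimes_{i\in S}V_i/V_{i-1}$ for $S\in H$.

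The zero scheme $Y$ of a general section of $\mathcal U^*$ is empty or smooth of pure codimension $|H|$. The Koszul complex gives
\[
[\mathcal O_Y]=\prod_{S\in H}\Bigl(1-\prod_{i\in S}(1-x_i)\Bigr)=F_H^{(-1)}.
\]
Applying (G2) and (G3) to the components of $Y$ shows that all $b_w\geq0$. This proves (b).

Part (b) implies (c) by (G1) and the facts about $\bpi_wL_\gamma$ and $\bopi_wL_\gamma$ recalled in Section~\ref{prelim-sect}. Taking $w=1$ and $\beta=0$ in (c) gives (d).

Assume (d), with the members of $H$ being sets, and write $F=F_H^{(0)}$. Fix $i$ and a $(k-1)$-element set $T$ that avoids $i$ and $i+1$. For $0<t<1$, evaluate at the point with $x_j=t$ for $j\in T\cup\{i+1\}$ and $x_j=1$ otherwise. By (K3) we have $F-s_iF=(x_i-x_{i+1})\partial_iF\geq0$ at this point. As $t\to0$, the two terms $F$ and $s_iF$ are asymptotic to positive multiples of $t^{m(T\cup\{i+1\})}$ and $t^{m(T\cup\{i\})}$. Hence $m(T\cup\{i+1\})\le m(T\cup\{i\})$.
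\end{proof}

Taking $H=G_\mu^\sP$ and $H=G_\mu^\sQ$ recovers \cite[Thm.~2.9]{MS} and its $K$-theoretic forms \cite[Props.~3.21 and 3.33]{MS}. The theorem also shows that the strictness hypothesis cannot be weakened in type $\sP$.

\begin{corollary}
For any partition $\mu$, the product $F_\mu^\sP$ in \eqref{F-eq} is key positive if and only if $\mu$ is strict.
\end{corollary}

\begin{proof}
If $\mu$ is strict then $G_\mu^\sP$ is shifted. If $\mu_i=\mu_{i+1}>0$ and $j=i+1+\mu_i$, then $\{i+1,j\}$ is an edge of $G_\mu^\sP$ but $\{i,j\}$ is not.
\end{proof}

\end{document}
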